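\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Hd}{\mathcal{H}_{\mathbf d}}
\newcommand{\mun}{\mu_{\rm norm}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}

\title{Well-conditioned polynomial systems in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Shub and Smale's problem of finding well-conditioned polynomials for systems of $n$ equations with prescribed degree in each of $n$ variables. If one equation has the largest degree in every variable, we give an explicit system whose condition number is polynomial in the input size, uniformly in $n$. For equal multidegrees it is optimal up to a factor $C^n$. For arbitrary degrees our system satisfies a quasi-polynomial bound, and we prove that no polynomial bound is possible. We also show that random systems can be superpolynomially ill conditioned, both in this setting and in the classical one.
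\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Weyl norm and the condition number of a system}

A \emph{format} is an $n\times n$ matrix $\bd=(d_{ij})$ of nonnegative integers with positive permanent. Let $\Hd$ be the space of systems $f=(f_1,\dots,f_n)$ of complex polynomials in $z_1,\dots,z_n$ such that $f_i$ has degree at most $d_{ij}$ in $z_j$. We put
\[
N_i=\prod_{j=1}^n(d_{ij}+1),\qquad N=\sum_{i=1}^nN_i=\dim\Hd,\qquad D_j=\max_i d_{ij}.
\]
The number $N$ is the \emph{input size}. After homogenizing each variable separately, the zeros of $f$ lie in the product $(\PP^1)^n$ of $n$ Riemann spheres. If they are all nondegenerate, there are $\per\bd$ of them.

The Weyl norms of $f_i=\sum_\alpha a_\alpha z^\alpha$ and of $f$ are given by
\[
\|f_i\|^2=\sum_\alpha|a_\alpha|^2\prod_{j=1}^n\binom{d_{ij}}{\alpha_j}^{-1},\qquad \|f\|^2=\sum_{i=1}^n\|f_i\|^2 .
\]
They are invariant under the group $U(2)^n$, which rotates the $n$ spheres. If $\sigma$ is the invariant probability measure, then
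\begin{equation}\label{eq:norm}
\|f_i\|^2=N_i\int\hat f_i^{\,2}\,d\sigma,\qquad\text{where}\quad
\hat f_i(z)=\frac{|f_i(z)|}{\prod_j(1+|z_j|^2)^{d_{ij}/2}}\le\|f_i\| .
\end{equation}
In orthonormal frames, the derivative of $f$ at a zero $\zeta$ is the matrix $J$ with entries
\[
J_{ij}=\frac{(1+|\zeta_j|^2)\,\partial_jf_i(\zeta)}{\prod_l(1+|\zeta_l|^2)^{d_{il}/2}} .
\]
Rotations only multiply its rows and columns by numbers of modulus one, so zeros with infinite coordinates need no special treatment. The first order sensitivity of $\zeta$ to a relative perturbation of $f$ is $\|f\|\,\|J^{-1}\|$; see \cite{BezI}, and \cite{DS,MR} for multihomogeneous and sparse systems. We use the normalization
\[
\mun(f,\zeta)=\|f\|\,\bigl\|\diag(\sqrt{D_1},\dots,\sqrt{D_n})\,J^{-1}\bigr\|,\qquad
\mun(f)=\max_{f(\zeta)=0}\mun(f,\zeta),
\]
with the value $\infty$ when $J$ is singular. For $n=1$ this is the normalized condition number of Shub and Smale. The diagonal matrix changes the value by a factor between $1$ and $\sqrt N$, so it plays no role in questions of polynomial growth.

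Throughout the paper, $c$ and $C$ are positive absolute constants that may change from line to line. In particular, they never depend on $n$.

\subsection{The problem of finding well-conditioned systems}

Shub and Smale \cite{BezIII} asked for explicit univariate polynomials whose condition number is bounded by the degree, or at least by a power of the degree. A random polynomial has this property, and the question became known as that of finding hay in a haystack. Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a \cite{BEMO} answered it with polynomials of degree $d$ and condition number $O(\sqrt d)$, and showed that this order is optimal. Explicit constants were later obtained in \cite{Etayo,BL}.

The question came from the search for starting points of homotopy methods for \emph{systems} of equations. Smale's 17th problem was eventually solved without such starting points \cite{BP,BC,Lairez}, and the higher dimensional version of the question was left open, as is recalled in \cite{BL}. We consider it in the following form.

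\begin{problem}\label{prob}
Does every space $\Hd$ contain a system $f$ with $\mun(f)\le N^C$? Can such a system be written down?
\end{problem}

In several variables even the first question is unclear. In the classical setting of $n$ homogeneous equations on $\PP^n$, the averaging argument of \cite{BezII} bounds the condition number of a typical system by a power of $N$ times the fourth root of the number of zeros. But the number of zeros need not be polynomial in $N$. A system of $n$ equations of total degree $n$ has $n^n$ zeros and $N\le n4^n$, while a multilinear system ($d_{ij}=1$ for all $i,j$) has $n!$ zeros and $N=n2^n$. There are then far more zeros to control than coefficients to choose.

\subsection{Relation to transversality and to known start systems}

For fixed $n$ and equal degrees tending to infinity, the quantitative transversality theorems of Donaldson \cite{Don} and Auroux \cite{Aur} provide systems with condition number $O(\sqrt N)$. These are obtained by successive perturbations, and the constant depends on $n$. In the opposite regime, B\"urgisser and Cucker \cite{BC} used the start system $x_i^{d_i}-x_0^{d_i}$ on $\PP^n$. Its condition number is polynomial in $N$ if the degrees are at most $n^{1-\varepsilon}$, but it grows exponentially with the degree.

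For multihomogeneous problems it is customary, since the work of Morgan and Sommese \cite{MS}, to start from equations that are products of factors, each depending on one group of variables. Our systems have this shape. The issue is to choose the factors so that all the zeros are well conditioned at once. Merely keeping the zeros of different factors $1/n$ apart would lose a factor of order $n^{n}$.

\subsection{Main results}

We first define the factors. Given $d\ge1$, set $s_0=0$. As long as $s_{k-1}<d$, let $m_k$ be the largest of the numbers $1,2,4,\dots$ such that
\begin{equation}\label{eq:mk}
m_k^2\le w_k:=\min(s_{k-1}+1,\;d-s_{k-1}),
\end{equation}
and set $s_k=s_{k-1}+m_k$. Since $m_k\le d-s_{k-1}$, the process ends with $s_K=d$ for some $K$. With $b(s)=s^s(d-s)^{d-s}$ and $0^0=1$, define
\begin{equation}\label{eq:P}
r_k=\left(\frac{b(s_k)}{b(s_{k-1})}\right)^{1/(2m_k)},\qquad
P_{d,\theta}(z)=\prod_{k=1}^K\left(1-e^{-2\pi\ii\theta}\Bigl(\frac z{r_k}\Bigr)^{m_k}\right).
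\end{equation}
This polynomial has degree exactly $d$. We also put $P_{0,\theta}=1$.

Each equation gets its own phase. Let $\ell$ be the least integer with $2^\ell\ge n$. For $1\le i\le n$ write $i-1=\sum_{l=1}^\ell\beta_l2^{\ell-l}$ with $\beta_l\in\{0,1\}$, and set
\begin{equation}\label{eq:theta}
\theta_i=\frac34+\sum_{l=1}^\ell\beta_l\,4^{-l-1}.
\end{equation}

\begin{theorem}\label{th:main}
Let $\bd$ be any format, and let $f\in\Hd$ be given by
\[
f_i(z)=N_i^{-1/2}\prod_{j=1}^nP_{d_{ij},\theta_i}(z_j),\qquad 1\le i\le n.
\]
Then
\[
\mun(f)\le C^n\sqrt{D_1\cdots D_n}\qquad\text{and}\qquad\mun(f)\le N^{C\log N}.
\]
In particular, if some row of $\bd$ equals $(D_1,\dots,D_n)$, then $\mun(f)\le C^n\sqrt N$, which is bounded by an absolute power of $N$.
\end{theorem}

The last assertion holds because in that case $2^n\le\prod_j(D_j+1)\le N$. It applies, for example, when the $i$th equation has degree $d_i\ge1$ in every variable. It also applies to \emph{unmixed} formats, those with $d_{ij}=D_j$ for all $i$ and $j$. For these only the value of $C$ can be improved.

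\begin{theorem}\label{th:lower}
If $\bd$ is unmixed, every $f\in\Hd$ satisfies $\mun(f)\ge c^n\sqrt N$.
\end{theorem}

Thus the least condition number in an unmixed format is $\sqrt N\,e^{O(n)}$. For $n=1$ we recover the two bounds of \cite{BEMO}.

For general formats the answer to Problem~\ref{prob} is negative.

\begin{theorem}\label{th:none}
For every sufficiently large integer $L$ there is a format $\bd$ such that
\[
\mun(f)\ge N^{L/8}\qquad\text{for all }f\in\Hd .
\]
These formats satisfy $N\to\infty$ and $L\ge c\log^*N$, where $\log^*$ is the iterated logarithm.
\end{theorem}

Finally, the systems of Theorem~\ref{th:main} are not typical, so that the image of the haystack is no longer accurate in many variables. We call a system \emph{Gaussian} if its coefficients in an orthonormal basis for the Weyl norm are independent standard complex Gaussian variables.

\begin{theorem}\label{th:random}
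Let $f$ be a Gaussian system consisting of either
\begin{enumerate}
\item[(a)] $n$ multilinear equations on $(\PP^1)^n$, or
\item[(b)] $n$ homogeneous equations of degree $n$ on $\PP^n$, with the Weyl norm and the normalized condition number of \cite{BezI}.
\end{enumerate}
Then $\mun(f)\ge n^{n/10}/16\ge N^{c\log\log N}$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

\begin{remark}
Two questions remain open. We do not determine the worst exponent over all formats, which lies between $c\log^*N$ (along a sequence) and $C\log N$. We also do not settle the analogue of Problem~\ref{prob} for prescribed total degrees on $\PP^n$. There we prove only Theorem~\ref{th:random}(b), which rules out a random choice.
\end{remark}

\subsection{Atomizations that avoid each other}

The zeros of $P_{d,\theta}$ are equally spaced on parallels of the sphere, and they discretize the area measure. This kind of atomization comes from the theory of entire functions \cite{LS}, and its use for the condition number is due to \cite{BEMO}. We need many such discretizations at the same time, with unrelated degrees, and each must stay away from the zeros of all the others. This is why the numbers $m_k$ are powers of two, and why the phases lie in an interval to which their orbits under doubling never return.

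For a polynomial $P$ of degree $d$ and a zero $\zeta$ of $P$, we write
\[
\hat P(z)=\frac{|P(z)|}{(1+|z|^2)^{d/2}},\qquad P^\#(\zeta)=\frac{|P'(\zeta)|}{(1+|\zeta|^2)^{d/2-1}} .
\]

\begin{theorem}\label{th:family}
Let $1\le d\le D$ and $1\le i\le n$, and let $P=P_{d,\theta_i}$. Then:
\begin{enumerate}
\item[(i)] $\hat P\le C$ everywhere.
\item[(ii)] $P^\#(\zeta)\ge c\sqrt d$ at every zero $\zeta$ of $P$.
\item[(iii)] If $\zeta$ is a zero of $P_{d',\theta_{i'}}$, with $1\le d'\le D$ and $i'\ne i$, then
\[
\hat P(\zeta)\ge c\,\sqrt{\frac dD}\,\Bigl(\frac{i-i'}n\Bigr)^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}

Let $Z_{ij}$ be the set of zeros of $P_{d_{ij},\theta_i}$. By Theorem~\ref{th:family}(iii), the sets $Z_{1j},\dots,Z_{nj}$ are disjoint for each $j$. At a zero $\zeta$ of $f$ every equation has a vanishing factor, and no variable can serve two equations. Hence there is a permutation $\pi$ with $\zeta_{\pi(i)}\in Z_{i\pi(i)}$ for all $i$. This describes all the zeros of $f$, and shows that $J_{ij}=0$ unless $j=\pi(i)$.

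Let $S_i=\{j:d_{ij}\ge1\}$ and $\nu=\max_i|S_i|$. From \eqref{eq:norm} and (i) we get $\|f\|\le\sqrt n\,C^\nu$. From (ii) and (iii),
\[
\frac{|J_{i\pi(i)}|}{\sqrt{D_{\pi(i)}}}\ \ge\ \frac{c^\nu}{\sqrt{N_i}}\ \prod_{j\in S_i}\sqrt{\frac{d_{ij}}{D_j}}\ \prod_{\substack{i'\ne i\\ \pi(i')\in S_i}}\Bigl(\frac{i-i'}n\Bigr)^2 .
\]
Since $N_i\le2^\nu\prod_{j\in S_i}d_{ij}$, it follows that
\begin{equation}\label{eq:master}
\mun(f,\zeta)\le\sqrt n\,C^\nu\max_i\ \prod_{j\in S_i}\sqrt{D_j}\ \prod_{\substack{i'\ne i\\ \pi(i')\in S_i}}\Bigl(\frac n{i-i'}\Bigr)^2 .
\end{equation}
All the factors in these products are at least $1$, and
\[
\prod_{i'\ne i}\frac n{|i-i'|}=\frac{n^n}{n!}\binom{n-1}{i-1}\le(2e)^n .
\]
Together with $\nu\le n$, this gives the first bound. For the second, use $n\le N$ and $D_j\le N$ to bound \eqref{eq:master} by $\sqrt N\,(CN^{5/2})^\nu$, and note that $2^\nu\le N$. \qed

\section{Organization of the paper}

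Section~\ref{sec:lower} contains the two lower bounds that hold for all systems, Theorems~\ref{th:lower} and~\ref{th:none}. Section~\ref{sec:geom} describes the parallels and the phases used in \eqref{eq:P}. In Section~\ref{sec:comp} we compare $P_{d,\theta}$ with the potential of its parallels, and this potential with that of the area measure. Theorem~\ref{th:family} is deduced in Section~\ref{sec:family}. Section~\ref{sec:random}, which is independent of the others, deals with random systems.

We use twice the following form of Rouch\'e's theorem. Let $g$ and $\tilde g$ be holomorphic maps from a neighborhood of a closed ball of $\C^n$ to $\C^n$, with $|g-\tilde g|<|g|$ on the boundary sphere. Then their zeros in the ball are isolated, and they are equal in number when counted with multiplicity.

\section{Lower bounds for the condition number}\label{sec:lower}

\subsection{Unmixed formats}

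A bounded holomorphic map cannot have many well-conditioned zeros. We need a version of this fact with the right dependence on $n$. Let $U_r$ be the closed polydisc of radius $r$ centered at $0\in\C^n$.

\begin{lemma}\label{lem:count}
Let $h:\C^n\to\C^n$ be holomorphic, with $|h|\le R$ on $U_4$. The number of zeros $w\in U_1$ of $h$ such that $\|Dh(w)^{-1}\|\le1$ is at most $4R^2\,n!\,(\log2)^{-n}$.
\end{lemma}

\begin{proof}
Let $w$ be such a zero. Cauchy's estimates on the discs of radius $3$ centered at $w$ give $R\ge3$ and
\[
|h(w+v)-Dh(w)v|\le R\sum_{k\ge2}(|v|/3)^k\le R|v|^2/6,\qquad |v|\le1 .
\]
So there is no other zero within distance $2/R$ of $w$, and $|h(w+v)|\ge5/(6R)$ when $|v|=1/R$. The balls of radius $1/R$ around the zeros in question are therefore disjoint, and they lie in $U_2$.

Let $T=\lceil\log_2(2R^2)\rceil$, and let $h_T$ be the Taylor polynomial of $h$ at $0$ of total degree $T$. The homogeneous part of degree $k$ of $h$ is bounded by $R2^{-k}$ on $U_2$. Hence $|h-h_T|\le1/(2R)$ there, and $h_T$ has an isolated zero in each of our balls. By B\'ezout's theorem there are at most $T^n$ balls. Finally, $(T\log2)^n/n!\le2^T\le4R^2$.
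\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume that $\|f\|=1$ and $\mu=\mun(f)<\infty$. Then $f$ has $n!\prod_jD_j$ zeros.

Given $a\in(\PP^1)^n$, rotate $a$ to the origin and take the coordinates $w_j=\sqrt{D_j}\,z_j$. Let $g_a(w)$ be the polynomial map that represents $f$ in these coordinates, and let $U_r(a)\subset(\PP^1)^n$ be the set corresponding to $U_r$. On the $j$th sphere choose a maximal set of points whose mutual Fubini--Study distances exceed $\arctan(D_j^{-1/2})$, and let $A$ be the product of these sets. The sets $U_1(a)$, $a\in A$, cover $(\PP^1)^n$. Comparing areas on each sphere, we see that no point belongs to more than $C^n$ of the sets $U_5(a)$.

Let $M_a=\max_{U_4}|g_a|$. The mean value inequality on unit polydiscs gives
\[
M_a^2\le\pi^{-n}\int_{U_5}|g_a|^2\le C^n\prod_jD_j\int_{U_5(a)}\sum_i\hat f_i^{\,2}\,d\sigma ,
\]
because $(1+|z_j|^2)^{D_j+2}\le C$ on $U_5$. By \eqref{eq:norm}, $\sum_{a\in A}M_a^2\le C^n$.

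At a zero in $U_1(a)$ we have $1\le1+|z_j|^2\le2$ for all $j$, so that $\|(Dg_a)^{-1}\|\le2\mu$. Applying Lemma~\ref{lem:count} to $h=2\mu g_a$ and adding over $a$, we obtain
\[
n!\prod_jD_j\le16\,n!\,(\log2)^{-n}\mu^2\sum_{a\in A}M_a^2\le n!\,C^n\mu^2 .
\]
The theorem follows, since $N\le n2^n\prod_jD_j$.
\end{proof}

\subsection{Formats without well-conditioned systems}

The obstruction has two parts. A well-conditioned univariate polynomial has a zero near every point of the sphere. On the other hand, a multilinear map cannot stay large on a product of many such dense sets.

We represent points of $\PP^1$ by unit vectors of $\C^2$. We say that $Z\subset\PP^1$ is \emph{$\delta$-dense} if for each $\xi\in\PP^1$ there is $\zeta\in Z$ with $1-|\langle\xi,\zeta\rangle|^2\le\delta^2$.

\begin{lemma}\label{lem:dense}
Let $d$ be large enough, and let $P$ be a binary form of degree $d$ with $\|P\|\le1$. If $P^\#(\zeta)\ge\exp(-d^{1/4})$ at every zero, then the set of zeros is $d^{-1/3}$-dense.
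\end{lemma}

\begin{proof}
Put $\delta=d^{-1/3}$. If the conclusion fails, then after a rotation all the zeros satisfy $|\zeta|\ge\delta$. They are simple, and at most one is infinite. The partial fraction expansion of $1/P$, taken over the finite zeros, gives
\[
1\le\frac1{|P(0)|}\le\sum_\zeta\frac1{|\zeta|\,|P'(\zeta)|}\le\frac{d\exp(d^{1/4})}{\delta\,(1+\delta^2)^{d/2-1}} .
\]
The right-hand side tends to $0$ as $d\to\infty$, which is a contradiction.
\end{proof}

For a multilinear map $G$ on $(\C^2)^m$, let $\|G\|$ be the Euclidean norm of its coefficients. This is its Weyl norm.

\begin{lemma}\label{lem:small}
Let $a_0\ge1$ and $L\ge0$ be integers. Put $a_{l+1}=a_l2^{a_l}$ and $m=a_0+\dots+a_{L-1}$. Let $Z_1,\dots,Z_m\subset\PP^1$ be $\delta$-dense. For every multilinear map $G:(\C^2)^m\to\C^{a_0}$ there is $\zeta\in Z_1\times\dots\times Z_m$ such that
\[
|G(\zeta)|\le\|G\|\prod_{l=0}^{L-1}\bigl(\sqrt{a_l}\,\delta\bigr).
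\]
\end{lemma}

\begin{proof}
We use induction on $L$, for all $a_0$ at once. The case $L=0$ is trivial. For $L\ge1$, regard $G$ as a multilinear function of the first $m-a_0$ variables, whose values are multilinear maps $(\C^2)^{a_0}\to\C^{a_0}$. These values lie in a space of dimension $a_1$, and the norm of $G$ is unchanged. By induction we can fix the first $m-a_0$ variables in their sets $Z_j$ so that the remaining map $G'$ satisfies
\[
\|G'\|\le\|G\|\prod_{l=1}^{L-1}\bigl(\sqrt{a_l}\,\delta\bigr).
\]
However small it is, $G'$ has a zero $\xi\in(\PP^1)^{a_0}$, because $a_0$ hyperplanes always have a common point on the Segre variety of dimension $a_0$. For each remaining index $j$ choose $\zeta_j\in Z_j$ with $1-|\langle\xi_j,\zeta_j\rangle|^2\le\delta^2$. As a linear map on the tensor product, $G'$ annihilates $\bigotimes\xi_j$. Therefore
\[
|G(\zeta)|\le\|G'\|\Bigl(1-\prod_j|\langle\xi_j,\zeta_j\rangle|^2\Bigr)^{1/2}\le\sqrt{a_0}\,\delta\,\|G'\| .\qedhere
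\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:none}]
Take $a_0=2$ and $m$ as in Lemma~\ref{lem:small}, and let $d=2^m$ and $n=m+1$. In our format the $j$th equation, for $j\le m$, has degree $d$ in $z_j$ and involves no other variable. The last equation has degree one in every variable. For large $L$,
\[
N=m(d+1)+2^{m+1}\le d^2 .
\]
Since $a_{l+1}\le2^{2^{a_l}}$, we also have $\log^*N\le2L+C$.

Let $\|f\|=1$ and $\mu=\mun(f)$. It suffices to prove that $\mu\ge d^{L/4}$. As $L\le\log_2d$, we may assume that $\mu\le\exp(d^{1/4})$. The last equation is a linear form in the last variable. Its two coefficients define a multilinear map $G:(\C^2)^m\to\C^2$ with $\|G\|\le1$.

Let $Z_j\subset\PP^1$ be the set of zeros of $f_j$, for $j\le m$. Every $\zeta\in Z_1\times\dots\times Z_m$ can be completed to a zero of $f$. At this zero $J$ is triangular, and its diagonal entries have moduli
\[
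f_1^\#(\zeta_1),\ \dots,\ f_m^\#(\zeta_m),\ |G(\zeta)| .
\]
All these numbers are thus at least $1/\mu$. By Lemma~\ref{lem:dense} each $Z_j$ is $d^{-1/3}$-dense. By Lemma~\ref{lem:small} we can then choose $\zeta$ so that
\[
\frac1\mu\le|G(\zeta)|\le\bigl(\sqrt m\,d^{-1/3}\bigr)^L\le d^{-L/4}.\qedhere
\]
\end{proof}

\section{The parallels and the phases}\label{sec:geom}

\subsection{Geometric properties of the parallels}

Fix $d\ge1$. We measure height on the sphere by
\[
t(z)=\frac{d|z|^2}{1+|z|^2}\in[0,d],\qquad\text{so that}\quad\log|z|=u(t(z)),\quad u(t)=\frac12\log\frac t{d-t}.
\]
We also write $\tau(t)=\min(t,d-t)$. The band $B_k=\{z:s_{k-1}\le t(z)\le s_k\}$ has measure $m_k/d$. Since $(\log b)'=2u$,
\begin{equation}\label{eq:mean}
\log r_k=\frac1{m_k}\int_{s_{k-1}}^{s_k}u(s)\,ds .
\end{equation}
Hence $r_1<\dots<r_K$, and the parallel $|z|=r_k$ lies in the interior of $B_k$. It carries $m_k$ zeros of $P_{d,\theta}$.

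\begin{lemma}\label{lem:geom}
The numbers $m_k$ have the following properties.
\begin{enumerate}
\item[(a)] If $s_{k-1}\le t\le s_k$, then $\sqrt{\tau(t)/8}\le m_k\le1+\sqrt{\tau(t)}$.
\item[(b)] $m_j\le2m_l+|j-l|$ for all $j$ and $l$.
\item[(c)] Each value $m$ is taken by at most $8m^2$ of the $m_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mk} we have $m_k^2\le w_k<4m_k^2$. In (a), the lower bound follows from $\tau(t)\le w_k+m_k\le8m_k^2$. For the upper bound, note that $m_k^2\le t+1$ and $m_k^2\le d-t+m_k$. These inequalities imply $(m_k-1)^2\le\tau(t)$.

Next, $|w_{k+1}-w_k|\le m_k\le\sqrt{w_k}$, so $|\sqrt{w_{k+1}}-\sqrt{w_k}|\le1$. This gives (b). Finally, the sequence $w_k$ takes each positive integer value at most twice, and $m_k=m$ forces $w_k<4m^2$. This gives (c).
\end{proof}

\subsection{Separation of the phases}

Let $\|x\|_\T$ be the distance from a real number $x$ to the integers.

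\begin{lemma}\label{lem:phase}
For $1\le i,i'\le n$ and every integer $a\ge0$,
\[
\|2^a\theta_{i'}-\theta_i\|_\T\ge\frac1{96}\Bigl(\frac{i-i'}n\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
The phases \eqref{eq:theta} have binary expansions $0.110\beta_10\beta_20\ldots$ and lie in $[3/4,5/6]$. Once the first digit is removed, no two consecutive digits equal $1$. So for $a\ge1$ the fractional part of $2^a\theta_{i'}$ lies in $[0,2/3]$, and the distance in question is at least $1/12$.

Let $a=0$ and $i\ne i'$, and let $l$ be the first place at which the digits $\beta$ of $i-1$ and $i'-1$ differ. Then $|i-i'|<2^{\ell-l+1}\le4n2^{-l}$, while
\[
\|\theta_{i'}-\theta_i\|_\T=|\theta_{i'}-\theta_i|\ge4^{-l-1}-\sum_{j>l}4^{-j-1}=\frac{4^{-l}}6 .\qedhere
\]
\end{proof}

\section{Comparison of the potentials}\label{sec:comp}

If each zero of $P_{d,\theta}$ is spread uniformly over its parallel, $\log|P_{d,\theta}|$ becomes
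\[
V(z)=\sum_{k=1}^Km_k\max\bigl(0,\log|z|-\log r_k\bigr).
\]

\begin{lemma}[Parallels and the area measure]\label{lem:V}
For all $z\in\C$,
\[
0\le\frac d2\log(1+|z|^2)-V(z)\le4 .
\]
\end{lemma}

\begin{proof}
Let $z\neq0$ and $t=t(z)$. Because the radii increase, \eqref{eq:mean} gives
\[
V(z)=\max_{0\le k\le K}\int_0^{s_k}\bigl(u(t)-u(s)\bigr)\,ds .
\]
The same integral taken over $[0,t]$ equals $\frac d2\log(1+|z|^2)$. So the difference to be estimated is $\frac12\min_kI(s_k)$, where
\[
I(s)=2\int_t^s\bigl(u(x)-u(t)\bigr)\,dx=s\log\frac st+(d-s)\log\frac{d-s}{d-t}\ \ge0 .
\]
From $\log x\le x-1$ we get
\[
I(s)\le(s-t)^2\Bigl(\frac1t+\frac1{d-t}\Bigr)\le\frac{2(s-t)^2}{\tau(t)} .
\]
If $\tau(t)\ge1$ and $z\in B_k$, Lemma~\ref{lem:geom}(a) gives $|s_k-t|\le2\sqrt{\tau(t)}$, and so $I(s_k)\le8$. If $\tau(t)<1$ and $t\le d/2$, then $I(s_0)=-d\log(1-t/d)\le2t\le2$. In the remaining case $I(s_K)\le2$ in the same way.
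\end{proof}

\begin{lemma}[Zeros and parallels]\label{lem:local}
Let $P=P_{d,\theta}$ and $\omega_k=e^{-2\pi\ii\theta}(z/r_k)^{m_k}$. For $z\in B_k\setminus\{0,\infty\}$,
\[
c\,\frac{|1-\omega_k|}{\max(1,|\omega_k|)}\le\hat P(z)\le C\,\frac{|1-\omega_k|}{\max(1,|\omega_k|)} .
\]
\end{lemma}

\begin{proof}
We have
\[
|P(z)|=e^{V(z)}\prod_{l=1}^K\frac{|1-\omega_l|}{\max(1,|\omega_l|)} .
\]
The $l$th factor lies between $1-e^{-E_l}$ and $1+e^{-E_l}$, where $E_l=m_l\bigl|\log|z|-\log r_l\bigr|$. In view of Lemma~\ref{lem:V}, it is enough to show that $E_l\ge c$ for $l\ne k$ and that $\sum_{l\ne k}e^{-E_l}\le C$.

On $(s_{j-1},s_j)$ we have $u'\ge1/(2\tau)\ge1/(16m_j^2)$, by Lemma~\ref{lem:geom}(a). Thus $u(s_j)-u(s_{j-1})\ge1/(16m_j)$. Moreover, by \eqref{eq:mean}, $\log r_j$ is at distance at least $1/(32m_j)$ from both $u(s_{j-1})$ and $u(s_j)$.

Let $h=|k-l|\ge1$. To go from the $l$th parallel to $z$ one must leave $B_l$ and cross $h-1$ other bands. By Lemma~\ref{lem:geom}(b),
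\[
E_l\ge\frac{m_l\,h}{32\,(2m_l+h)}\ge\frac{\min(m_l,h)}{96} .
\]
In particular $E_l\ge1/96$. Using Lemma~\ref{lem:geom}(c), we conclude that
\[
\sum_{l\ne k}e^{-E_l}\le2\sum_{h\ge1}e^{-h/96}+\sum_{m\ge1}8m^2e^{-m/96}\le C .\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{th:family}}\label{sec:family}

Part (i) is immediate from Lemma~\ref{lem:local}.

For (ii), let $\zeta$ be a zero on the $k$th parallel, and let $t=t(\zeta)$. Divide the lower bound of Lemma~\ref{lem:local} by $|z-\zeta|/(1+|\zeta|^2)$ and let $z\to\zeta$. Together with Lemma~\ref{lem:geom}(a), this yields
\[
P^\#(\zeta)\ge c\,m_k\frac{1+r_k^2}{r_k}=\frac{c\,m_k\,d}{\sqrt{t(d-t)}}\ge c\,m_k\sqrt{\frac d{\tau(t)}}\ge c\sqrt{d/8}.
\]

For (iii), write $\zeta=|\zeta|e^{2\pi\ii\alpha}$. Let $B_k$ be a band for the degree $d$ that contains $\zeta$, and put $m=m_k$. Let $m'$ be the number of zeros of $P_{d',\theta_{i'}}$ on the parallel of $\zeta$, so that $m'\alpha\equiv\theta_{i'}$ modulo $1$. Set $q=\min(1,|\zeta|^2)/(1+|\zeta|^2)$. Lemma~\ref{lem:geom}(a), applied to both degrees, gives $dq\le8m^2$ and
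\begin{equation}\label{eq:ratio}
m'\le1+\sqrt{d'q}\le1+m\sqrt{8D/d}\le4m\sqrt{D/d}.
\end{equation}

Both $m$ and $m'$ are powers of two. If $m=2^am'$ with $a\ge0$, then
\[
\|m\alpha-\theta_i\|_\T=\|2^a\theta_{i'}-\theta_i\|_\T .
\]
If instead $m'=2^am$ with $a\geq 1$, then
\[
2^a\|m\alpha-\theta_i\|_\T\ge\|m'\alpha-2^a\theta_i\|_\T=\|\theta_{i'}-2^a\theta_i\|_\T .
\]
In both cases Lemma~\ref{lem:phase} and \eqref{eq:ratio} show that
\[
\|m\alpha-\theta_i\|_\T\ge\frac1{384}\sqrt{\frac dD}\,\Bigl(\frac{i-i'}n\Bigr)^2 .
\]

At $z=\zeta$ the argument of $\omega_k$ is $2\pi(m\alpha-\theta_i)$. The distance from $1$ to a ray of argument $2\pi x$ is at least $2\|x\|_\T$. Applying this to $\omega_k$ if $|\omega_k|\le1$, and to $1/\omega_k$ otherwise, we get
\[
\frac{|1-\omega_k|}{\max(1,|\omega_k|)}\ge2\|m\alpha-\theta_i\|_\T .
\]
Now (iii) follows from Lemma~\ref{lem:local}. \qed

\section{Random systems}\label{sec:random}

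We treat the two cases of Theorem~\ref{th:random} together. Let $X$ be $(\PP^1)^n$ in its Segre embedding in case (a), and $\PP^n$ in its Veronese embedding of degree $n$ in case (b). The equations become linear forms, with their Euclidean norm. The degree $\mathcal D$ of $X$ is $n!$ or $n^n$. For the induced Fubini--Study metric, $X$ has volume $\pi^n\mathcal D/n!$, and a smooth curve cut out by $n-1$ equations has area $\pi\mathcal D$.

Around a point of $X$ we use the following chart. Rotate the point to the origin, and put $w=z$ in case (a) and $w=\sqrt n\,z$ in case (b). The distance $\rho$ to the origin satisfies $\rho\le|w|$, and $|w|\le2\rho$ if $\rho\le1$. A system $f$ is represented by a polynomial map $g$ with $|g(w)|\le\|f\|e^{|w|^2/2}$. The entries of $g(0)$ and $Dg(0)$ are coefficients of $f$ in an orthonormal basis. If the point is a zero, its normalized condition number is $\|f\|\,\|Dg(0)^{-1}\|\ge1$.

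We first record a standard consequence of good conditioning, in the form that we need.

\begin{lemma}\label{lem:stable}
Let $\mu=\mun(f)<\infty$. If $\|\tilde f-f\|<\|f\|/(128\mu^2)$, then $\tilde f$ has no degenerate zero.
\end{lemma}

\begin{proof}
Let $\|f\|=1$. In the chart at a zero, $|g|\le2$ on the unit ball. Hence
\[
|g(w)|\ge\frac{|w|}\mu-4|w|^2\ge\frac{|w|}{2\mu}\qquad\text{for }|w|\le\frac1{8\mu}.
\]
So the $\mathcal D$ zeros of $f$ are more than $1/(16\mu)$ apart, and the balls $|w|\le1/(32\mu)$ around them are disjoint. On their boundaries $|g|\ge1/(64\mu^2)$, which exceeds the size of the perturbation. Thus $\tilde f$ has a zero of multiplicity one in each ball. It has no other zeros, because a linear section of $X$ has at most $\mathcal D$ irreducible components, by B\'ezout's inequality \cite[Chapter 12]{Fulton}.
\end{proof}

For $x,y\in X$ put $S(x,y)=\sum_j\sin^2\varphi_j$ in case (a), where $\varphi_j$ is the angle between the complex lines $x_j$ and $y_j$. In case (b) put $S(x,y)=n\sin^2\varphi$, where $\varphi$ is the angle between $x$ and $y$ as lines in $\C^{n+1}$. We need three facts.

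First, for independent uniform points, $S$ has density at most $s^{n-1}/(n-1)!$. Indeed, in case (a) it is a sum of $n$ independent uniform variables on $[0,1]$, and in case (b) its density is $(s/n)^{n-1}$ on $[0,n]$.

Second, the covariance of the normalized values of a Gaussian equation at $x$ and $y$ has modulus $\kappa=\prod_j\cos\varphi_j$ or $\kappa=\cos^n\varphi$. In both cases $\kappa^2\le e^{-S}$.

Third, if either value, or both, is replaced by the derivative in a unit direction, the covariance has modulus at most $ne^{1-S/2}$. The reason is that it is a sum of terms of total weight at most $n$, each of which keeps at least $n-2$ of the $n$ cosines.

Almost surely $f_1,\dots,f_{n-1}$ intersect transversally along a smooth curve $\Gamma\subset X$. Let $\lambda$ be the area measure of $\Gamma$ divided by $\pi\mathcal D$.

\begin{lemma}\label{lem:pairs}
For $n\ge2$,
\[
\mathbb E\,(\lambda\times\lambda)\{S\le4\log n\}\le\Bigl(\frac{C\log n}n\Bigr)^n .
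\]
\end{lemma}

\begin{proof}
Let $A_x$ be the $(n-1)\times n$ Jacobian matrix of the first $n-1$ equations in the chart at $x$. By the Kac--Rice formula for level sets \cite[Chapter 6]{AW}, the expectation of the product of the area measure of $\Gamma$ with itself has density
\[
\frac{\mathbb E\bigl[\det(A_xA_x^*)\det(A_yA_y^*)\ \big|\ f_i(x)=f_i(y)=0\text{ for }i<n\bigr]}{\bigl(\pi^2(1-\kappa^2)\bigr)^{n-1}}
\]
with respect to volume on $X\times X$. Under the conditioning, different equations remain independent. Each row of $A_x$ or $A_y$ is a centered Gaussian vector with covariance at most the identity, so the fourth moment of its norm is at most $2n^2$. By the inequalities of Hadamard and Cauchy--Schwarz, the numerator is at most $(2n^2)^{n-1}$.

Put $R=4\log n$. The expectation in the lemma is then at most
\[
\frac{(2n^2)^{n-1}}{n!^2}\int_0^R\Bigl(\frac s{1-e^{-s}}\Bigr)^{n-1}\frac{ds}{(n-1)!}\le\frac{(2n^2)^{n-1}(1+R)^n}{n!^3},
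\]
where we used $s/(1-e^{-s})\le1+s$. The claim follows from $n!\ge(n/e)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
Let $\varepsilon=n^{-n/5}$. Call $x\in\Gamma$ \emph{bad} if, in the chart at $x$, both the value of $f_n$ and its derivative along a unit tangent vector of $\Gamma$ have modulus at most $\varepsilon$. Let $Y$ be the $\lambda$-measure of the set of bad points. Given $\Gamma$, these two quantities are independent standard complex Gaussian variables. Hence
\[
\mathbb EY=(1-e^{-\varepsilon^2})^2=(1+o(1))\,\varepsilon^4 .
\]

If $S(x,y)>4\log n$, the covariance matrix of the four variables attached to $x$ and $y$ differs from the identity by $O(1/n)$. Bounding their joint density by its maximum, we see that both points are bad with probability at most $(1+o(1))\varepsilon^8$. For the other pairs this probability is at most $\varepsilon^4$. By Lemma~\ref{lem:pairs},
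\[
\mathbb EY^2\le(1+o(1))\,\varepsilon^8+\varepsilon^4\Bigl(\frac{C\log n}n\Bigr)^n=(1+o(1))\,\varepsilon^8 .
\]
So a bad point exists with probability at least $(\mathbb EY)^2/\mathbb EY^2=1-o(1)$.

If $x$ is bad, we can set the two small coefficients of $f_n$ equal to zero. This changes $f$ by at most $2\varepsilon$ and makes $x$ a degenerate zero. Since $\|f\|\ge1$ with probability $1-o(1)$, Lemma~\ref{lem:stable} gives $\mun(f)^2\ge1/(256\,\varepsilon)$, that is, $\mun(f)\ge n^{n/10}/16$. The last inequality of the theorem follows from $N\le n4^n$.
\end{proof}

\end{document}
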